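\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\br}{\bar\rho}
\newcommand{\kf}{k_{\mathrm F}}
\newcommand{\of}{\omega_{\mathrm F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hi}{H_{\mathrm{int}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\numberwithin{equation}{section}

\title[Ferromagnetism at finite repulsion]{Saturated ferromagnetism in the Li--Lieb--Wu model at finite repulsion and all fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the multi-orbital Hubbard model of Li, Lieb and Wu each orbital conducts along one lattice direction, and the orbitals of a site are coupled by a Hund term $J$. Its ground states are known to be fully polarized when the repulsion $U$ is infinite. We prove that they are fully polarized at finite $U$, uniformly in the volume, in every dimension, for every $J>0$ and every filling $0<\rho<1$ per orbital. We assume that parallel spins do not interact, as is the case for contact forces. For $J$ proportional to $U$ the critical repulsion is of order $\rho/(1-\rho)^3$, up to a factor $\log(1/\rho)$ at low density. In particular an arbitrarily weak repulsion polarizes the dilute metal.
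\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Lieb and Mattis \cite{LM}, the Hubbard chain with nearest neighbour hopping is not ferromagnetic. Li, Lieb and Wu \cite{LLW} discovered that a network of such chains is, if they are coupled by Hund's rule where they cross and if the repulsion $U$ is infinite. Their model describes $p$-orbitals on the square and the cubic lattice, and it is one of very few in which ferromagnetism has been proved over a whole range of densities. The proof uses the Perron--Frobenius theorem. It breaks down at finite $U$, where every chain acquires an antiferromagnetic exchange, and continuity in $1/U$ gives no bound that is uniform in the volume. Our aim is to show that the ferromagnetic metal survives at finite $U$, and to determine how large $U$ has to be.

Let $\Lambda=(\Z/L\Z)^d$. Each site carries $M\geq2$ orbitals. Orbital $\alpha$ conducts along a coordinate vector $e_\alpha$, and every coordinate vector occurs among the $e_\alpha$. The $p$-band models of \cite{LLW} have $M=d=2$ or $3$, while $d=1$, $M=2$ is the two-band chain. We write $c_{r\alpha\sigma}$ for the annihilation operators, and $n_{r\alpha}=n_{r\alpha\up}+n_{r\alpha\dn}$ and $\mathbf S_{r\alpha}$ for charge and spin. With the hopping amplitude as unit of energy the Hamiltonian is $H=T+\Hi$, where
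\begin{equation}
T=\sum_{r,\alpha,\sigma}(c_{r\alpha\sigma}-c_{r-e_\alpha,\alpha\sigma})^*(c_{r\alpha\sigma}-c_{r-e_\alpha,\alpha\sigma})
\end{equation}
is the usual hopping term plus twice the particle number, and
\begin{multline}\label{int}
\Hi=U\sum_{r,\alpha}n_{r\alpha\up}n_{r\alpha\dn}
+J\sum_{r}\sum_{\alpha<\beta}\Big(\frac14 n_{r\alpha}n_{r\beta}-\mathbf S_{r\alpha}\cdot\mathbf S_{r\beta}\Big)\\
+\Delta\sum_r\sum_{\alpha\neq\beta}c^*_{r\alpha\up}c^*_{r\alpha\dn}c_{r\beta\dn}c_{r\beta\up}.
\end{multline}
Throughout, $U,J>0$ and $0\leq\Delta\leq U/2$. A contact repulsion between fermions in the $p$-orbitals of harmonic wells gives exactly \eqref{int}, with $J=2U/3$ and $\Delta=U/3$.

\begin{definition}
\emph{The model with $N$ electrons is a saturated ferromagnet if its ground states form a single multiplet of total spin $N/2$.}
\end{definition}

The filling is $\rho=N/(ML^d)$, and we set $\br=1-\rho$. A formal expansion around the decoupled chains at $U=\infty$ gives an antiferromagnetic energy of order $\rho^3/U$ per electron, to be compared with a Hund energy of order $J\rho$. This suggests ferromagnetism for $UJ\gg\rho^2$. The expansion is uncontrolled, because the charge excitations have no gap, and it misses the phase separation that occurs near $\rho=1$. Our main result accounts for both effects.

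\begin{thm}\label{main}
There are constants $C_0,c_0>0$, depending only on $M$, with the following properties.

\noindent{\rm (i)} Let $\rho=n/L$ with $n$ odd and $C_0\leq n\leq L-C_0$. If
\begin{equation}\label{cond}
U\geq C_0\,\frac{\rho\,(1+|\log\rho|)}{(1-\rho)^3}\qquad\text{and}\qquad UJ\geq C_0\,\rho^2,
\end{equation}
then the model is a saturated ferromagnet. Its ground states are spanned by the spin rotations of the polarized Fermi sea.

\noindent{\rm (ii)} Let $0<\rho<1$ and $U+J\leq c_0\,\rho/(1-\rho)^3$. If $L\to\infty$ and the filling tends to $\rho$, then eventually no ground state has total spin $N/2$.
\end{thm}

\noindent{\bf Remark}. For odd $n$ the polarized Fermi sea is a closed shell. Such fillings approximate every $\rho\in(0,1)$, and \eqref{cond} does not involve $L$. The bands are partly filled, so the ground state is a metal. For contact forces the first condition in \eqref{cond} implies the second, and (i) and (ii) determine the critical $U$ up to constants, apart from the logarithm as $\rho\to0$. The theorem of \cite{LLW} also allows a term $Vn_{r\alpha}n_{r\beta}$, under which the polarized state is no longer free. We do not treat $V\neq0$.
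\\

The proof separates charge from spin. On each chain the singly occupied sites are regarded as spinless fermions and their spins as a word, as is familiar from the Hubbard chain at $U=\infty$ \cite{OS}. Completing a square, we show that $T$ can fall below its polarized value only by an amount controlled by the double occupancy and by the density $G$ of singlets between consecutive letters. The main work is to bound $G$. The Hund term only sees a spin that sits at a crossing, so two consecutive spins must be brought to the same crossing in turn. We do this with operators that annihilate the Fermi sea, which keeps all errors proportional to the excitation energy. Such an operator leaves the numbering of the spins intact only if its wave packet lies on one side of the crossing. A band-limited packet cannot do so exactly, but it can up to an error small enough to be absorbed.

Earlier theorems on ferromagnetic metals mostly require infinite couplings. This is so for Nagaoka's theorem on a single hole \cite{N}, for the two-band chain \cite{Ku,MH}, and for the models of Tanaka and Tasaki \cite{TT1,TT2}. The theorems on flat and nearly flat bands \cite{Mi,T1,T2} hold at finite $U$, but they rest on a dispersionless or a half-filled lowest band. We know of no previous result for \eqref{int} at finite $U$ that is uniform in the volume.

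The paper is organized as follows. Section \ref{sep} sets up the separation of charge and spin. In Section \ref{kin} we bound the kinetic energy and in Section \ref{sing} the singlet density. Theorem \ref{main} is proved in Section \ref{pf}. The wave packets and the operator inequalities are collected in Appendices \ref{A} and \ref{B}.

\section{Charges and spins}\label{sep}

Except in Section \ref{trial}, $\rho=n/L$ is as in Theorem \ref{main}\,(i), and $\Psi$ is a normalized $N$-electron eigenvector of all lattice translations. Constants $C,c>0$ depend only on $M$ and may change from line to line.

A \emph{line} consists of an orbital $\alpha$ and a coset of $\Z e_\alpha$ in $\Lambda$. Its sites are numbered by $x=r\cdot e_\alpha\in\{0,\dots,L-1\}$. A configuration of a line is given by the set $Y$ of doubly occupied sites, the singly occupied sites $x_1<\dots<x_m$, and the word $\sigma=\sigma_1\dots\sigma_m$ of their spins. For each line we introduce spinless fermions $a_0,\dots,a_{L-1}$, which anticommute with those of the other lines, and an auxiliary space with orthonormal basis $|Y,\sigma\rangle$, where $\sigma$ is any word of length $m\leq L+1$. We fix an order of the lines and define an isometry $\iota$ by replacing, on every line,
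\begin{equation}
\prod_{y\in Y}c^*_{y\up}c^*_{y\dn}\;c^*_{x_1\sigma_1}\cdots c^*_{x_m\sigma_m}
\ \longmapsto\ a^*_{x_1}\cdots a^*_{x_m}\otimes|Y,\sigma\rangle .
\end{equation}
Put $\Phi=\iota\Psi$.

Consider the line of orbital $\alpha$ through the origin. Letters are numbered modulo $m$. Let $P_j$, $j\in\Z$, project the letters $j$ and $j+1$ onto the singlet, with $P_j=0$ if $m\leq1$. Let $\Theta$ be the cyclic shift $\sigma_1\sigma_2\dots\sigma_m\mapsto\sigma_2\dots\sigma_m\sigma_1$. Both commute with $a_0,\dots,a_{L-1}$, and $P_j\Theta=\Theta P_{j+1}$. We extend $a_x$ to all $x\in\Z$ by
\begin{equation}
a_{x+L}=\Theta\,a_x .
\end{equation}
On the eigenspace $\Theta=e^{i\theta}$ we then have $a_x=L^{-1/2}\sum_k e^{ikx}\hat a_k$, with canonical operators $\hat a_k$ and with $k\in(-\pi,\pi]$ running through the solutions of $e^{ikL}=e^{i\theta}$. For a function $F$ of $k$ we define, on each eigenspace,
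\begin{equation}\label{norm}
a(F)=L^{-1/2}\sum_kF(k)\hat a_k,\qquad\text{so that}\qquad\|a(F)\|^2=\max_\theta\frac1L\sum_k|F(k)|^2 .
\end{equation}
With $\Phi_\theta$ the components of $\Phi$, the distributions of particles and holes are
\[
\langle F\rangle=\frac1L\sum_{\theta,k}F(k)\|\hat a_k\Phi_\theta\|^2,\qquad
\langle F\rangle_{\mathrm h}=\frac1L\sum_{\theta,k}F(k)\|\hat a_k^*\Phi_\theta\|^2 .
\]
The singlet density of the line is $G_\alpha=L^{-1}\big(\Phi,\sum_{i=1}^mP_i\Phi\big)$.

\begin{lem}\label{cov}
For all $j\in\Z$ and all functions $F_1,F_2$,
\begin{gather}
\|P_ja_0\Phi\|^2=\|P_ja_{-1}\Phi\|^2=G_\alpha,\label{shift}\\
(a(F_1)\Phi,a(F_2)\Phi)=\langle\bar F_1F_2\rangle,\qquad\|a(F_1)^*\Phi\|^2=\langle|F_1|^2\rangle_{\mathrm h}.\label{planch}
\end{gather}
\end{lem}

\begin{proof}
Consider the event that $x$ is singly occupied and that the $j$-th and $(j+1)$-th singly occupied sites, counted cyclically with $x$ as the first, carry a singlet. By translation invariance its probability in $\Psi$ does not depend on $x$. The sum over $x$ is $LG_\alpha$ for every $j$. For $x=0$ and $x=L-1$ the probability equals the two squared norms in \eqref{shift}.

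Let $\tau$ be the following unitary. On the lines parallel to $e_\alpha$ it replaces $a_x^*$ by $a^*_{x+1}$ and $Y$ by $Y+1$. The other lines it permutes as the translation by $e_\alpha$ does. Since $a_L^*=\Theta^{-1}a_0^*$, the spin of an electron that passes from $L-1$ to $0$ is moved to the front of its word. Hence $\iota$ intertwines the translation with $\tau$. As $\tau$ commutes with $\Theta$, each nonzero $\Phi_\theta$ is an eigenvector of $\tau$. Because $\tau\hat a_k\tau^{-1}=e^{ik}\hat a_k$, the vectors $\hat a_k\Phi_\theta$ are mutually orthogonal, and so are the $\hat a_k^*\Phi_\theta$. This gives \eqref{planch}.
\end{proof}

For $f\in\ell^1(\Z)$ let $\hat f(k)=\sum_xf(x)e^{ikx}$, and for $w\in\Z$ let $[f]_w$ be the $\ell^2$-norm of $f$ on $\{wL,\dots,wL+L-1\}$. Then
\[
a(\hat f)=\sum_{w\in\Z}\Theta^w\sum_{x=0}^{L-1}f(x+wL)\,a_x ,
\]
and the inner sum has norm $[f]_w$ and does not act on the words. Therefore, for any vector $\phi$,
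\begin{equation}\label{rule}
\|P_ja(\hat f)\phi\|\leq\sum_w[f]_w\|P_{j+w}\phi\|,\qquad
\|P_ja(\hat f)^*\phi\|\leq\sum_w[f]_w\|P_{j-w}\phi\| .
\end{equation}

\section{Kinetic energy}\label{kin}

We use the notation
\[
q(k)=1-e^{-ik},\quad\omega=|q|^2,\quad\kf=\pi\rho,\quad\of=\omega(\kf),\quad\chi=\min(1,2\of/\omega).
\]
Note that $4k^2/\pi^2\leq\omega(k)\leq k^2$. The polarized Fermi sea has energy $ML^de_L$, where $e_L=L^{-1}\sum\omega(k)$, summed over the $n$ momenta $k\in2\pi\Z/L$ with $|k|<\kf$.

Let $D_\alpha=(\Psi,n_{0\alpha\up}n_{0\alpha\dn}\Psi)$. For an electronic vector $\psi$, let $\iota_0(\psi\otimes\sigma)$ be obtained from $\iota\psi$ by writing the letter $\sigma$ in front of the word of our line. This is again an isometry. Thus the kinetic energy per site of orbital $\alpha$ is the squared norm of
\[
Z=\iota_0\sum_\sigma(c_{0\sigma}-c_{L-1,\sigma})\Psi\otimes\sigma .
\]
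If the site $0$ is singly occupied, its spin is removed from the front of the word and put back there, which gives $a_0\Phi$. If $L-1$ is singly occupied, its spin moves from the end to the front, which gives $\Theta^{-1}a_{L-1}\Phi=a_{-1}\Phi$. A doubly occupied site becomes singly occupied, and its spin forms a singlet with the new letter. Hence
\begin{equation}\label{Z}
Z=a(q)\Phi+\delta_0+\delta_{-1},\qquad\|\delta_x\|^2=2D_\alpha,\qquad\delta_x=a_x^*a_xP_{x+1}\delta_x .
\end{equation}
We compare $Z$ with $\zeta=a(q\chi)\Phi$ and define the excitation energy
\begin{equation}\label{K}
K_\alpha=\|Z-\zeta\|^2+\big\langle(\omega\chi-\of)_+\big\rangle+\big\langle(\of-\omega)_+\big\rangle_{\mathrm h}.
\end{equation}
By $K$, $D$, $G$ we denote the sums of $K_\alpha$, $D_\alpha$, $G_\alpha$ over the orbitals.

\begin{thm}\label{thmT}
\begin{equation}
L^{-d}(\Psi,T\Psi)\geq Me_L+K-2\of D-C\rho^{3/2}(GD)^{1/2}.
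\end{equation}
\end{thm}

\begin{proof}
Completing the square and using \eqref{planch} and \eqref{Z}, we find
\begin{equation}\label{square}
\|Z\|^2=\|Z-\zeta\|^2+\langle\omega(2\chi-\chi^2)\rangle+2\,\mathrm{Re}\,(\zeta,\delta_0+\delta_{-1}).
\end{equation}

\noindent{\bf The last term}: Write $q\chi=\hat v$. This function is Lipschitz on the circle, with $|\hat v|\leq C\min(|k|,\rho^2/|k|)$ and $|\hat v'|\leq C\min(1,\rho^2/k^2)$. By the Schwarz inequality in $w$, and because $L\rho\geq1$,
\[
\sum_w[v]_w\leq C\big(\|v\|_2+L^{-1}\|xv\|_2\big)\leq C\rho^{3/2}.
\]
For $x=0,-1$ we have $a_xP_{x+1}=P_1a_x$. So \eqref{Z}, \eqref{rule} and \eqref{shift} give
\[
|(\zeta,\delta_x)|\leq\|P_1a(\hat v)a_x\Phi\|\,\|\delta_x\|\leq C\rho^{3/2}(G_\alpha D_\alpha)^{1/2}.
\]

\noindent{\bf The middle term}: It is at least $\langle\omega\chi\rangle$, and $\omega\chi=\min(\omega,2\of)$. We have
\begin{multline}\label{mid}
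\langle\omega\chi\rangle=\of\langle1\rangle+\big\langle(\omega\chi-\of)_+\big\rangle+\big\langle(\of-\omega)_+\big\rangle_{\mathrm h}\\
-\sum_\theta\|\Phi_\theta\|^2\frac1L\sum_k(\of-\omega(k))_+ .
\end{multline}
For given $\theta$, the momenta with $\omega(k)<\of$ are consecutive. If there are $j$ of them, then
\[
\sum_k(\of-\omega(k))_+\leq\frac{2\sin(\pi j/L)}{\sin(\pi/L)}-2j\cos\kf .
\]
The right side is concave in $j\in[0,L]$. It increases by $2\sin\kf\tan(\pi/2L)$ from $n-1$ to $n$, and decreases by the same amount from $n$ to $n+1$. Its maximum over the integers is therefore at $j=n$, where it equals $L(\of\rho-e_L)$ because $n$ is odd. We insert this in \eqref{mid} and sum over $\alpha$. The sum of the densities $\langle1\rangle$ is $M\rho-2D$, and the theorem follows.
\end{proof}

\section{Singlet density}\label{sing}

Let $B$ be the expectation in $\Psi$ of $\sum_{\alpha<\beta}(\frac14n_{0\alpha}n_{0\beta}-\mathbf S_{0\alpha}\cdot\mathbf S_{0\beta})$. Each summand is a nonnegative operator. It commutes with the charges and is the singlet projection when both orbitals are singly occupied. We abbreviate
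\begin{equation}\label{E}
\lambda=1+|\log\rho|,\qquad s=(\br/\rho)^{1/2},\qquad\E^2=\frac{K}{\rho^2\br^2}+\frac{\lambda^2D}{\rho}.
\end{equation}

\begin{thm}\label{thmG}
If $\min(n,L-n)$ exceeds a constant depending only on $M$, then
\begin{equation}
G\leq C\Big(\frac B\rho+\frac{\E^2}{\br}\Big).
\end{equation}
\end{thm}

Let $\kappa=\pi\rho\br/8$, and let
\begin{equation}\label{IO}
I=\{|k|\leq\kf-\kappa\},\qquad O=\{|k|\geq\kf+\kappa\}
\end{equation}
be the momenta well inside and well outside the Fermi sea. For $0<\eta\leq1$, Lemma \ref{packet} in Appendix \ref{A} provides a function $f$ on $\Z$ which vanishes on $L\Z$ and satisfies
\begin{equation}\label{f}
|1+\hat f|\leq\frac{A_\eta}{\rho}1_I,\qquad[f]_0\leq A_\eta s,\qquad\sum_w|w|\,[f]_w\leq\eta s .
\end{equation}
Here and below $A_\eta$ denotes constants that depend only on $\eta$ and $M$. We use just three values of $\eta$, all determined by $M$.

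Fix two orbitals $\alpha\neq\beta$. The symbols $a$ and $P_j$ refer to the line of $\alpha$ through the origin, and $b$ to that of $\beta$. Let $Q=a_0a_0^*$. Since $a(\hat f)^*$ anticommutes with $a_0$,
\begin{equation}\label{Q}
Q=a(\hat f)^*a_0+a_0\,a(1+\hat f)^* .
\end{equation}
The second term creates a fermion inside the Fermi sea, and Lemma \ref{ops} in Appendix \ref{B} bounds it in terms of $\E$. Taking $\eta=1$ and using \eqref{rule}, \eqref{shift} and Lemma \ref{ops}\,(i), we obtain the a priori bound
\begin{equation}\label{apriori}
\|P_jQ\Phi\|\leq CsG^{1/2}+C\rho^{-1/2}\E,\qquad j\in\Z .
\end{equation}

\subsection{Spins on both sides of an empty site}
We show that for $j=0$ the coefficient of $G^{1/2}$ in \eqref{apriori} can be made small. Let $R_j$ be the singlet projection for letter $j$ of the $\alpha$-word and the first letter of the $\beta$-word, with $R_j=0$ if one of the words is empty. Then \eqref{rule} holds with $R_j$ in place of $P_j$, and
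\[
\|R_1a_0b_0\Phi\|^2\leq B .
\]
If the $\alpha$-word has at least two letters and the $\beta$-word at least one, then $1-2P_j$ and $1-2R_j$ are transpositions. Conjugation by $1-2P_j$ exchanges $R_j$ and $R_{j+1}$, and conjugation by $1-2R_0$ turns $R_1$ into $P_0$. Consequently
\begin{equation}\label{tri}
\big|\,\|R_j\phi\|-\|R_{j+1}\phi\|\,\big|\leq2\|P_j\phi\|,\qquad\|P_0\phi\|\leq\|R_1\phi\|+2\|R_0\phi\| .
\end{equation}
For shorter $\alpha$-words these inequalities are trivial. So they hold for all $\phi$ with nonempty $\beta$-word, in particular for $a_0b_0\Phi$ and $Qb_0\Phi$. The first one and Lemma \ref{ops}\,(iv) yield
\[
\|R_{1+w}a_0b_0\Phi\|\leq B^{1/2}+C|w|\rho^{1/2}(G^{1/2}+\E),\qquad w\in\Z .
\]
Now apply \eqref{Q} to $b_0\Phi$. By \eqref{rule}, \eqref{f}, Lemma \ref{ops}\,(iii) and $s\rho^{1/2}\leq1$,
\begin{equation}\label{R1}
\begin{split}
\|R_1Qb_0\Phi\|&\leq\sum_w[f]_w\|R_{1-w}a_0b_0\Phi\|+A_\eta\E\\
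&\leq C\eta s(\rho G)^{1/2}+A_\eta(sB^{1/2}+\E).
\end{split}
\end{equation}
The mirror image $f^-(x)=f(-x)$ also satisfies \eqref{Q} and the first bound in \eqref{f}, and $[f^-]_w=[f]_{-1-w}$. Using it in place of $f$ we get
\[
\|R_0Qb_0\Phi\|\leq\sum_w[f]_w\|R_{1+w}a_0b_0\Phi\|+A_\eta\E ,
\]
which obeys the same bound as \eqref{R1}. By \eqref{tri}, so does $\|P_0Qb_0\Phi\|$.

To remove $b_0$, let $F=1+\hat f$ with the function $f$ for $\eta=1$. Then $b(F)^*b_0+b_0b(F)^*=1$, and $b(F)^*$ commutes with $P_0Q$. Lemma \ref{ops}\,(i), applied to the orbital $\beta$, gives
\[
\|P_0Q\Phi\|\leq C\rho^{-1/2}\big(\|P_0Qb_0\Phi\|+\E\big).
\]
Altogether
\begin{equation}\label{hole}
\|P_0Q\Phi\|\leq C\eta sG^{1/2}+A_\eta\rho^{-1/2}(sB^{1/2}+\E).
\end{equation}

\subsection{Consecutive spins}
Apply Lemma \ref{packet} with $\br$ in place of $\rho$ and with a parameter $\eta'$, and multiply the result by $(-1)^x$. This gives a function $g$ which vanishes on $L\Z$ and satisfies
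\[
|1+\hat g|\leq\frac{A_{\eta'}}{\br}1_O,\qquad[g]_0\leq\frac{A_{\eta'}}s,\qquad\sum_{w\neq0}[g]_w\leq\frac{\eta'}s .
\]
Since $Qa_0=a_0$ and $Q$ commutes with $a(\hat g)$,
\[
a_0\Phi=Q\,a(1+\hat g)\Phi-a(\hat g)Q\Phi .
\]
We apply $P_0$ and use \eqref{shift}, \eqref{rule} and Lemma \ref{ops}\,(ii). The result is
\[
G_\alpha^{1/2}\leq A_{\eta'}\br^{-1/2}\E+\frac{A_{\eta'}}s\|P_0Q\Phi\|+\frac{\eta'}s\max_j\|P_jQ\Phi\| .
\]
Insert \eqref{apriori} and \eqref{hole}, note that $s^{-1}\rho^{-1/2}=\br^{-1/2}$, and sum over $\alpha$. We arrive at
\[
G^{1/2}\leq C(\eta'+A_{\eta'}\eta)\,G^{1/2}+A_\eta A_{\eta'}\big(\rho^{-1/2}B^{1/2}+\br^{-1/2}\E\big).
\]
Choosing first $\eta'$ and then $\eta$ so that $C(\eta'+A_{\eta'}\eta)\leq1/2$ proves Theorem \ref{thmG}. \qed

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{Lower bound}
With $\pi_\alpha=c_{r\alpha\dn}c_{r\alpha\up}$, the pair hopping at $r$ equals $\Delta\big[(\sum_\alpha\pi_\alpha)^*(\sum_\alpha\pi_\alpha)-\sum_\alpha\pi_\alpha^*\pi_\alpha\big]$. Since $0\leq\Delta\leq U/2$,
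\[
L^{-d}(\Psi,\Hi\Psi)\geq\tfrac12UD+JB .
\]
For large $C_0$, condition \eqref{cond} implies $2\of\leq U/8$. Moreover $C\rho^{3/2}(GD)^{1/2}\leq UD/8+C\rho^3G/U$. Thus Theorem \ref{thmT} gives
\[
L^{-d}(\Psi,H\Psi)-Me_L\geq K+\tfrac14UD+JB-C\rho^3G/U .
\]
By Theorem \ref{thmG}, \eqref{E} and \eqref{cond},
\[
\frac{\rho^3G}U\leq C\Big(\frac{\rho^2}{U}B+\frac{\rho}{U\br^3}K+\frac{\rho^2\lambda^2}{U\br}D\Big)\leq\frac C{C_0}(JB+K+UD).
\]
For $C_0$ large enough we conclude that
\begin{equation}\label{final}
L^{-d}(\Psi,H\Psi)\geq Me_L+\tfrac18(K+UD+JB).
\end{equation}

The polarized Fermi sea is annihilated by $\Hi$, and the space of ground states is spanned by eigenvectors of the translations. Hence the ground state energy is $ML^de_L$. Each of these eigenvectors has $K=D=B=0$, and by Theorem \ref{thmG} also $G=0$. By translation invariance this applies to every line and every site.

From $G=0$ we see that $\Phi$ is symmetric in the letters of each word, so that $\Theta\Phi=\Phi$. Then $K=0$ forces the fermions of each line to fill the $n$ momenta $|k|<\kf$ and no others. As $D=0$, we have $\Phi=\Omega\otimes\xi$, where $\Omega$ is the spinless Fermi sea and $\xi$ is a state of $N$ spins. Two lines through a common site both occupy it with probability $\rho^2>0$. So $B=0$ implies that $\xi$ is invariant under exchanging a letter of the one with a letter of the other. Any two lines are connected by a sequence of such crossings, because the $e_\alpha$ generate $\Lambda$. Hence $\xi$ is totally symmetric, which proves (i).

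\subsection{Trial states}\label{trial}
The lowest energy at spin $N/2$ is $ML^d(e(\rho)+o(1))$, where $e(\rho)=2\rho-\frac2\pi\sin\pi\rho$. The unpolarized Fermi sea has energy at most $2e(\rho/2)+C(U+J)\rho^2+o(1)$ per site and orbital, and
\[
e(\rho)-2e(\rho/2)=\frac4\pi\sin\frac{\pi\rho}2\Big(1-\cos\frac{\pi\rho}2\Big)\geq c\rho^3 .
\]
This proves (ii) when $U+J\leq c_1\rho$, for some $c_1>0$. In the remaining case $c_1<c_0\br^{-3}$. For small $c_0$ we then have $\br<1/4$ and $U+J\geq c_1/2$.

Consider two sites that are neighbours along $e_1$. Let $\phi_0$ have $M$ up spins on the first and $M$ down spins on the second, so that $\Hi\phi_0=0$. Let $\phi_1$ arise from $\phi_0$ by one hop in orbital $1$. With a suitable sign of $\phi_1$, the vector $\cos\vartheta\,\phi_0+\sin\vartheta\,\phi_1$ has energy at most
\[
2Me(1)-\sin2\vartheta+C(U+J)\sin^2\vartheta .
\]
For a suitable $\vartheta$ this is below $2Me(1)-c/(U+J)$. Now cut $\Lambda$ into two slabs of asymptotically equal size. We tile one with such pairs, and put the remaining electrons into a polarized Fermi sea on the other, whose filling tends to $1-2\br$. Hopping between the pieces has zero expectation. Per site, the energy of this state exceeds $Me(\rho)$ by at most
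\[
M\Big(\frac{e(1)+e(1-2\br)}2-e(\rho)\Big)-\frac c{U+J}+o(1).
\]
The bracket equals $\frac2\pi\sin\pi\br\,(1-\cos\pi\br)\leq\pi^2\br^3$. Since $U+J\leq c_0\br^{-3}$, the total is eventually negative if $c_0$ is small. This proves (ii). \qed

\begin{appendix}

\section{Wave packets needed for Theorem \ref{thmG}}\label{A}

Recall $\kappa=\pi\rho\br/8$ and $s^2=\br/\rho$, and note that $\kappa L\geq c\min(n,L-n)$. The construction uses a shifted version of the Dolph--Chebyshev window of van der Maas \cite{vdM}.

\begin{lem}\label{packet}
For $0<\eta\leq1$ there is a constant $A_\eta$ such that for all $\rho\in(0,1)$ and $L\geq A_\eta/\kappa$ there exists $f\in\ell^1(\Z)$ which vanishes on $L\Z$ and satisfies \eqref{f}.
\end{lem}

\begin{proof}
Write $\sinc z=(\sin z)/z$. For $0<\eps<1<R$ let
\[
W(z)=\frac{\cosh\sqrt{(z+\eps)(R-z)}}{\cosh\sqrt{\eps R}}\;\sinc^4(z/4).
\]
This is an entire function of exponential type at most $2$, with $W(0)=1$. On the real axis $|W(z)|\leq A(1+|z|)^{-4}$, where $A$ stands for constants depending on $\eps$ and $R$. On $[-\eps,0]$ we have $|W|\leq1$, and for $z\leq-\eps$ the numerator is a cosine. Given $\eps$, we can therefore fix $R$ so large that, for all $\kappa$,
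\begin{equation}\label{left}
\sum_{x<0}|W(\kappa x)|^2\leq\frac1\kappa\Big(\eps+\frac C{\cosh^2\sqrt{\eps R}}\Big)\leq\frac{2\eps}\kappa .
\end{equation}
Put $k_1=\kf-4\kappa$ and
\[
h(z)=\sinc(k_1z)\,W(\kappa z)\,\sinc(\pi z/L).
\]
Let $f(x)=h(x)$ for integers $x\neq0$, and $f(0)=0$. Then $f$ vanishes on $L\Z$, and $1+\hat f(k)=\sum_xh(x)e^{ikx}$. If $\kappa L\geq\pi$, the integrable function $h$ has exponential type at most $\kf-\kappa<\pi$. By the Paley--Wiener theorem and Poisson summation, $1+\hat f$ vanishes outside $I$.

We have $k_1\geq\pi\rho/2$ and $\pi-k_1\leq3\pi\br/2$. For integers $x\neq0$ it follows that
\[
|\sinc(k_1x)|\leq\min\Big(1,\frac{\pi-k_1}{k_1}\Big)\leq4\br,\qquad\text{hence}\qquad|f(x)|\leq4\br\,|W(\kappa x)| .
\]
Since $\br^2/\kappa=8s^2/\pi$, we obtain $|1+\hat f|\leq1+A\br/\kappa\leq A/\rho$ and $[f]_0\leq As$. From \eqref{left} we get $[f]_{-1}\leq C\eps^{1/2}s$. For $w\neq0,-1$ only sites with $|x|\geq|w|L/2$ contribute, so that $[f]_w\leq As(|w|\kappa L)^{-7/2}$. Thus
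\[
\sum_w|w|\,[f]_w\leq\big(C\eps^{1/2}+A(\kappa L)^{-7/2}\big)s .
\]
It remains to choose $\eps$ small and then $\kappa L$ large.
\end{proof}

\section{Operator inequalities}\label{B}

We use the notation of Section \ref{sing} and split $a_0=a^<+a^>$, where $a^>=a(1_O)$. The operator $b_0$ is split in the same way. By \eqref{norm}, $\|a^<\|^2\leq C\rho$ and $\|a(1-1_I)\|^2\leq C\br$.

\begin{lem}\label{exc}
\begin{equation}
\|a^>\Phi\|+\|a(1_I)^*\Phi\|\leq C\E,\qquad\|a^>b^>\Phi\|\leq C\rho^{1/2}\E .
\end{equation}
\end{lem}

\begin{proof}
We have $|\omega(\kf\pm\kappa)-\of|=4\sin(\kf\pm\kappa/2)\sin(\kappa/2)\geq c\kappa^2$, and $\of\geq c\kappa^2$. So \eqref{K} gives $\langle1_O\rangle+\langle1_I\rangle_{\mathrm h}\leq CK/\kappa^2$, which is the first claim.

For the second we need a better bound on the tail $\nu=\langle1_{|k|>p}\rangle$, namely
\begin{equation}\label{tail}
\nu\leq C\big(K/p^2+D/p\big)\qquad\text{for }4\kf\leq p<\pi .
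\end{equation}
Let $u=1_{|k|>p}/\bar q$. Then $\|a(u)\Phi\|^2\leq C\nu/p^2$ and $\|a(u)\|^2\leq C/p$. We split $a_x$ into momenta $|k|\leq p$ and $|k|>p$, bound the first part by its norm, and anticommute the second to the right. This gives
\[
\|a_xa(u)\Phi\|\leq Cp^{1/2}\|a(u)\Phi\|+\|a(u)\|\,\nu^{1/2}\leq C(\nu/p)^{1/2}.
\]
For $|k|>p$ we have $\chi\leq1/2$. Hence, by \eqref{planch} and \eqref{Z},
\begin{align*}
\nu/2&\leq\big(a(u)\Phi,a(q-q\chi)\Phi\big)=\big(a(u)\Phi,Z-\zeta-\delta_0-\delta_{-1}\big)\\
&\leq C(\nu K)^{1/2}/p+C(\nu D/p)^{1/2},
\end{align*}
and \eqref{tail} follows.

Now let $p_i=2^{i+2}\kf$. Divide $O$ into $O_0=O\cap\{|k|\leq p_0\}$ and the shells $O_i=\{p_{i-1}<|k|\leq p_i\}$, $i\geq1$, of which at most $C\lambda$ are nonempty. With $a^i=a(1_{O_i})$ and $b^i=b(1_{O_i})$,
\[
a^>b^>=\sum_i\Big(\sum_{j<i}a^j\Big)b^i-\sum_i\Big(\sum_{j\leq i}b^j\Big)a^i .
\]
By \eqref{norm} the brackets have norm at most $Cp_i^{1/2}$. We use the first claim for $i=0$ and \eqref{tail} for $i\geq1$, and obtain
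\[
\|a^>b^>\Phi\|\leq C\big(\rho^{1/2}\E+(K/\rho)^{1/2}+\lambda D^{1/2}\big)\leq C\rho^{1/2}\E .\qedhere
\]
\end{proof}

\begin{lem}\label{ops}
Let $|F|\leq A\rho^{-1}1_I$ and $|\tilde F|\leq A\br^{-1}1_O$. Then
\begin{align*}
{\rm(i)}&\quad\|a(F)\|\leq CA\rho^{-1/2},\qquad\|a_0a(F)^*\Phi\|\leq CA\rho^{-1/2}\E,\\
{\rm(ii)}&\quad\|a_0^*a(\tilde F)\Phi\|\leq CA\br^{-1/2}\E,\\
{\rm(iii)}&\quad\|b_0a_0a(F)^*\Phi\|\leq CA\E,\\
{\rm(iv)}&\quad\|P_ja_0b_0\Phi\|\leq C\rho^{1/2}(G^{1/2}+\E),\qquad j\in\Z .
\end{align*}
\end{lem}

\begin{proof}
(i) The first bound follows from \eqref{norm}. By \eqref{planch} and Lemma \ref{exc}, $\|a(F)^*\Phi\|\leq CA\E/\rho$. Since $a^>$ anticommutes with $a(F)^*$,
\[
\|a_0a(F)^*\Phi\|\leq\|a^<\|\,\|a(F)^*\Phi\|+\|a(F)\|\,\|a^>\Phi\|\leq CA\rho^{-1/2}\E .
\]

\noindent(ii) In the same way,
\[
\|a_0^*a(\tilde F)\Phi\|\leq\|a(1-1_I)\|\,\|a(\tilde F)\Phi\|+\|a(\tilde F)\|\,\|a(1_I)^*\Phi\|\leq CA\br^{-1/2}\E .
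\]

\noindent(iii) Write $b_0a_0=b^<a_0+b^>a^<+b^>a^>$. The three terms contribute at most
\[
\|b^<\|\,\|a_0a(F)^*\Phi\|+\|a^<\|\,\|a(F)\|\,\|b^>\Phi\|+\|a(F)\|\,\|a^>b^>\Phi\| ,
\]
and each is bounded by $CA\E$, by (i) and Lemma \ref{exc}.

\noindent(iv) We use the same decomposition. As $b^<$ commutes with $P_j$,
\[
\|P_ja_0b_0\Phi\|\leq\|b^<\|\,\|P_ja_0\Phi\|+\|a^<\|\,\|b^>\Phi\|+\|a^>b^>\Phi\| .
\]
The claim follows from \eqref{shift} and Lemma \ref{exc}.
\end{proof}

\end{appendix}

\end{document}
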